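\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\usepackage{hyperref}
\begin{document}
\title[Condensate and critical mass in $\cN=1^*$ holography]{The gaugino condensate and a critical mass in $\cN=1^*$ holography on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the BPS equations of Bobev, Elvang, Kol, Olson and Pufu for the gravity dual of $\cN=1^*$ Yang-Mills theory on $S^4$. We prove their conjectured formula for the gaugino condensate, in the form $w=2\mu_1\mu_2\mu_3$ for three independent masses. We then show by a shooting argument that smooth solutions exist when one real mass vanishes and the other two are arbitrary, and also when all three are small. In the equal-mass model we prove that smooth real solutions exist below a critical mass and not above it. The critical mass lies between $\sqrt5$ and $\sqrt7$ in units of the inverse radius.
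\end{abstract}
\maketitle

\section{Introduction}
Mass deformations of $\cN=4$ Yang-Mills theory on a round four-sphere are a basic testing ground for holography without conformal symmetry. For the $\cN=2^*$ deformation the gauge theory can be treated by localisation \cite{Pes}. Its gravity dual was found numerically in \cite{BEFP}, and recently in closed form by Gautason \cite{Ga} and Gibson \cite{Gi}.

The $\cN=1^*$ deformation has three independent masses, and localisation does not apply to it. Bobev, Elvang, Kol, Olson and Pufu \cite{BEKOP} reduced the construction of its dual to a system of ODEs for a warp factor and ten scalars. They solved the one-mass and equal-mass truncations numerically, and conjectured an exact formula for the gaugino condensate. Kim and Kim \cite{KK} confirmed the formula to third order in the masses, and tested it numerically at higher orders. Gibson \cite{Gi} reports that his method simplifies the equal-mass equations but does not solve them. Here we prove the formula and address the existence of the solutions, without integrating the equations.

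The metric is $e^{2A(x)}(dx^2+g_{S^4})$ with $x<0$, and a dot denotes $d/dx$. The scalars are $\eta_1,\eta_2$ and $z_a,\tilde z_a$ for $1\le a\le4$. Put
\begin{gather*}
c_1=\eta_1^{-2}\eta_2^{-2},\qquad c_2=\eta_1^{-2}\eta_2^{2},\qquad c_3=\eta_1^4,\qquad
(\epsilon_{ia})=\begin{pmatrix}1&-1&-1&1\\1&1&-1&-1\\1&-1&1&-1\end{pmatrix},\\
W=\frac12\sum_{i=1}^3c_i\Big[\prod_a(1+\epsilon_{ia}z_a)+\prod_a(1-\epsilon_{ia}z_a)\Big],\qquad
U=\frac{W\tilde W}{\prod_a(1-z_a\tilde z_a)},
\end{gather*}
where $\tilde W$ is $W$ with $\tilde z$ in place of $z$. The BPS equations, as arranged in \cite[(2.6)]{KK}, are
\begin{gather}
\begin{aligned}
\dot z_a&=-\tfrac32(\dot A+1)(1-z_a\tilde z_a)^2\,\partial_{\tilde z_a}\log U,\\
\dot{\tilde z}_a&=-\tfrac32(\dot A-1)(1-z_a\tilde z_a)^2\,\partial_{z_a}\log U,
\end{aligned}\label{bps1}\\
\dot A^2=1+\tfrac19e^{2A}U,\label{bps2}\\
\dot A\dot\eta_1=-\tfrac1{72}\eta_1^2e^{2A}\partial_{\eta_1}U,\qquad
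\dot A\dot\eta_2=-\tfrac1{24}\eta_2^2e^{2A}\partial_{\eta_2}U,\label{bps3}\\
(\dot A-1)\,\partial_{\eta_j}\log W=(\dot A+1)\,\partial_{\eta_j}\log\tilde W\qquad(j=1,2).\label{bps4}
\end{gather}
Our $z_2,z_3,\tilde z_2,\tilde z_3$ are the negatives of those in \cite{KK}, and $e^x$ is their $r$. In Euclidean signature $z_a$ and $\tilde z_a$ are independent. Each pair takes values in the complexified disc $\mathbb P^1\times\mathbb P^1\setminus\{z\tilde z=1\}$, and $\eta_j\ne0$.

We call a solution \emph{regular} if it has the following two properties. First, $A-x$ and the scalars are real-analytic (possibly complex-valued) functions of $e^{2x}\in[0,1)$. Thus the solution closes up smoothly at the \emph{centre} $x=-\infty$, and the equations are read as identities of meromorphic functions. Second, as $x\to0$ we have $\re A\to\infty$, $\eta_j\to1$ and
\begin{gather}
\lim e^Az_a=-\lim e^A\tilde z_a=-\frac14\sum_i\epsilon_{ia}\mu_i
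\label{masses}
\end{gather}
for some constants $\mu_i$. The \emph{gaugino condensate} $w$ is defined by
\begin{gather}
\lim_{x\to0}e^{3A}\sum_a(z_a-\tilde z_a)=\frac14(\mu_1\mu_2\mu_3-2w).
\label{defw}
\end{gather}
These are the parameters of \cite[(2.7)]{KK}, where $e^A\sim e^\rho/2$. We have used a symmetry of the equations to set the boundary value of the dilaton to zero.

\begin{theorem}
For every regular solution the limit \eqref{defw} exists, and
$$w=2\mu_1\mu_2\mu_3.$$
\label{maincond}
\end{theorem}
\begin{remark}
For equal masses this is the relation $w=2\mu^3$ conjectured in \cite{BEKOP}. The proof is short, and uses the Noether charge of the dilaton symmetry. That charge is not new: it appears in the work of Arav, Cheung, Gauntlett, Roberts and Rosen on Janus solutions of the same model \cite{ACGRR}. Its equal-mass case may also overlap with the simplifications reported in \cite{Gi}.
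\end{remark}

The main work is to decide when regular solutions exist. We call a solution \emph{real} if $A$ is real, $\eta_j>0$, and $z_a,\tilde z_a\in\ii\mathbb R\cup\{\infty\}$. Then $\mu_i=-\ii m_i$, and the real numbers $m_i$ are the masses of the gauge theory on the sphere of unit radius.

\begin{theorem}
Let $(m_1,m_2,m_3)\in\mathbb R^3$. There is a real regular solution with these masses if $m_1m_2m_3=0$, and also if all three masses are sufficiently small.
\label{mainexist}
\end{theorem}
\begin{remark}
The line $(m,m,0)$ is the $\cN=2^*$ solution of \cite{BEFP,Ga,Gi}. The line $(m,0,0)$ is the one-mass model of \cite{BEKOP}. Apart from the $\cN=2^*$ case, the earlier constructions known to us are numerical or are formal expansions in the masses.
\end{remark}

Three large masses behave differently. The \emph{equal-mass model} is the truncation $z_2=z_3=z_4$, $\tilde z_2=\tilde z_3=\tilde z_4$, $\eta_1=\eta_2=1$. In it $m_1=m_2=m_3=m$.

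\begin{theorem}
There is a number $m_*$ with $\sqrt5\le m_*\le\sqrt7$ such that the equal-mass model has a real regular solution of mass $m$ if $|m|<m_*$, and has none if $|m|>m_*$.
\label{maincrit}
\end{theorem}
\begin{remark}
In particular, these solutions have no large-radius limit at fixed mass, and so do not reach the flat-space flows of \cite{GPPZ} in that way. As we recall them, the numerics of \cite{BEKOP} already give only a bounded range of imaginary $\mu$. We claim the proof and the bounds, not the first observation. The theorem says nothing about complex solutions or solutions outside the truncation.
\end{remark}

Both existence theorems rest on three ``running masses'' $f_i(x)$. They equal the shooting parameters at the centre and the masses at the boundary, and they obey the simple equation \eqref{run}. In the $\cN=2^*$ case they are constant. Conserved quantities also underlie the solution of that case in \cite{Gi}. We do not settle uniqueness, find all admissible triples of masses, or obtain the free energy in closed form.

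\section{The gaugino condensate}
We pass to coordinates in which the dilaton symmetry is a scaling. Let
\begin{gather*}
t_a=\frac{1+z_a}{1-z_a},\qquad\tilde t_a=\frac{1+\tilde z_a}{1-\tilde z_a},\qquad\sigma_a=t_a+\tilde t_a,\qquad D=\sigma_1\sigma_2\sigma_3\sigma_4,\\
p_1=t_1t_4+t_2t_3,\qquad p_2=t_1t_2+t_3t_4,\qquad p_3=t_1t_3+t_2t_4,\qquad P=\sum_ic_ip_i.
\end{gather*}
A tilde on a polynomial exchanges $t$ and $\tilde t$. We have $W=\frac12P\prod_a(1-z_a)$ and $1-z_a\tilde z_a=\frac12(1-z_a)(1-\tilde z_a)\sigma_a$, so $U=4P\tilde P/D$. Equations \eqref{bps1} become
\begin{gather}
\dot t_a=\tfrac32(\dot A+1)\sigma_a\Big(1-\sigma_a\frac{\partial_{\tilde t_a}\tilde P}{\tilde P}\Big),\qquad
\dot{\tilde t}_a=\tfrac32(\dot A-1)\sigma_a\Big(1-\sigma_a\frac{\partial_{t_a}P}{P}\Big).
\label{teq}
\end{gather}
The dilaton symmetry multiplies all the $t_a,\tilde t_a$ by one constant. The equations are also invariant under $(z,\tilde z)\mapsto(-z,-\tilde z)$, and under permutations of the index $a$ together with the induced permutations of the $c_i$. These discrete symmetries act on the masses by all signed permutations.

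\begin{proof}[Proof of theorem \ref{maincond}]
Consider
$$J=\sum_a\frac{t_a-\tilde t_a}{\sigma_a}=\sum_a\frac{z_a-\tilde z_a}{1-z_a\tilde z_a}.$$
Since $P$ is homogeneous of degree two, \eqref{teq} gives
\begin{align*}
\dot J&=2\sum_a\frac{\tilde t_a\dot t_a-t_a\dot{\tilde t}_a}{\sigma_a^2}\\
&=3(\dot A+1)\Big(\sum_a\frac{\tilde t_a}{\sigma_a}-2\Big)-3(\dot A-1)\Big(\sum_a\frac{t_a}{\sigma_a}-2\Big)=-3\dot AJ.
\end{align*}
So $e^{3A}J$ is constant. At the centre $J$ is finite and $e^A\to0$, hence $J\equiv0$. This can be written as
$$\sum_a(z_a-\tilde z_a)=-\sum_a\frac{z_a\tilde z_a(z_a-\tilde z_a)}{1-z_a\tilde z_a}.$$
Multiply by $e^{3A}$ and use \eqref{masses}. The right-hand side tends to
$$-\frac1{32}\sum_a\Big(\sum_i\epsilon_{ia}\mu_i\Big)^3=-\frac34\mu_1\mu_2\mu_3.$$
Comparison with \eqref{defw} gives $w=2\mu_1\mu_2\mu_3$.
\end{proof}

\section{Running masses}
This section sets up the shooting problem. We remove the denominators $W$, $\tilde W$ and $\dot A$ from the equations, and construct a solution $\cS(\tau)$ near the centre for every $\tau\in\mathbb R^3$. We then derive the equations for the running masses, and give a criterion for $\cS(\tau)$ to reach the boundary.

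For a polynomial $N(t)$ of degree at most one in each variable, let $N^{(a)}=N-\sigma_a\partial_{t_a}N$. This is $N$ with $t_a$ replaced by $-\tilde t_a$.

\begin{lemma}
Let $M=\prod_{a\in I}t_a$ and $N=\prod_{a\in K}t_a$, where $|I|=|K|=2$. Then
$$\sum_a\big(\tilde M^{(a)}N^{(a)}-M^{(a)}\tilde N^{(a)}\big)-2(\tilde MN-M\tilde N)$$
vanishes if $I\cap K\neq\emptyset$. If $I\cap K=\emptyset$, it equals
$$-\frac D2\Big(\sum_{a\in K}-\sum_{a\in I}\Big)\frac{t_a-\tilde t_a}{\sigma_a}.$$
\label{algebra}
\end{lemma}
\begin{proof}
The expression is $R-\tilde R$, where $R=\sum_a\tilde M^{(a)}N^{(a)}-2\tilde MN$. If $I=K$, then $R=2M\tilde M$. If $I=\{1,2\}$ and $K=\{1,4\}$, then $R=-t_1\tilde t_1(t_2t_4+\tilde t_2\tilde t_4)$. In both cases $R=\tilde R$. If $I=\{2,3\}$ and $K=\{1,4\}$, then
$$-R=2t_1t_4\tilde t_2\tilde t_3+t_1t_4(t_2\tilde t_3+\tilde t_2t_3)+(t_1\tilde t_4+\tilde t_1t_4)\tilde t_2\tilde t_3.$$
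So $\tilde R-R$ is the sum of the sixteen monomials of $D$, each weighted by its number of untilded factors in $K$ minus its number of untilded factors in $I$. This is the stated formula.
\end{proof}

Introduce two more unknowns $\alpha,\tilde\alpha$ and consider the system
\begin{gather}
\dot t_a=\tilde\alpha\sigma_a\tilde P^{(a)},\qquad\dot{\tilde t}_a=\alpha\sigma_aP^{(a)},\label{s1}\\
\frac{\dot\alpha}\alpha=\dot A+1-\sum_a\frac{\dot t_a}{\sigma_a},\qquad
\frac{\dot{\tilde\alpha}}{\tilde\alpha}=\dot A-1-\sum_a\frac{\dot{\tilde t}_a}{\sigma_a},\label{s2}\\
\frac{\dot c_i}{c_i}=2\dot A-2y_i,\qquad3\dot A=\sum_iy_i,\qquad\text{where }y_i=c_i(\tilde\alpha\tilde p_i+\alpha p_i),\label{s3}
\end{gather}
with the constraints
\begin{gather}
Q_i:=c_i(\tilde\alpha\tilde p_i-\alpha p_i)=1,\qquad\alpha\tilde\alpha D=e^{2A},\qquad c_1c_2c_3=1.
\label{s4}
\end{gather}
Put $Q=\sum_iQ_i$, so that $2\alpha P=3\dot A-Q$ and $2\tilde\alpha\tilde P=3\dot A+Q$. By \eqref{s1} and \eqref{s2},
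$$\frac d{dx}(\alpha N)=(\dot A+1)\alpha N-\alpha\tilde\alpha\sum_a\tilde P^{(a)}N^{(a)},$$
and similarly for $\tilde\alpha\tilde N$, with $\dot A-1$ in place of $\dot A+1$. Let $N$ be the product of the two $t_a$ with $\epsilon_{ia}=\pm1$. Lemma \ref{algebra} gives, without use of the constraints,
\begin{align}
\frac d{dx}\big[c_i(\tilde\alpha\tilde N-\alpha N)\big]={}&-2y_ic_i(\tilde\alpha\tilde N-\alpha N)+(Q-1)c_i(\tilde\alpha\tilde N+\alpha N)\nonumber\\
&\mp\tfrac12c_i^2\alpha\tilde\alpha D\sum_a\epsilon_{ia}\frac{t_a-\tilde t_a}{\sigma_a}.
\label{key}
\end{align}
Adding the two choices of sign, we get
\begin{gather}
\dot Q_i=y_i(Q-1-2Q_i).
\label{prop}
\end{gather}

\begin{lemma}
A regular solution satisfies \eqref{s1}--\eqref{s4} with
\begin{gather}
\alpha P=\tfrac32(\dot A-1),\qquad\tilde\alpha\tilde P=\tfrac32(\dot A+1).
\label{alpha}
\end{gather}
Conversely, an analytic solution of \eqref{s1}--\eqref{s4} with non-constant $\dot A$ satisfies \eqref{bps1}--\eqref{bps4}.
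\label{equiv}
\end{lemma}
\begin{proof}
In one direction \eqref{alpha} is a definition. In the other it follows from \eqref{s3} and \eqref{s4}. Given \eqref{alpha}, equations \eqref{teq} are \eqref{s1}, and \eqref{bps2} is $\alpha\tilde\alpha D=e^{2A}$. Next,
$$\eta_1\partial_{\eta_1}\log W=6\Big(\frac{c_3p_3}P-\frac13\Big),\qquad\eta_2\partial_{\eta_2}\log W=2\,\frac{c_2p_2-c_1p_1}P.$$
Thus \eqref{bps4} says that
$$(\dot A-1)\Big(\frac{c_ip_i}P-\frac13\Big)=(\dot A+1)\Big(\frac{c_i\tilde p_i}{\tilde P}-\frac13\Big)\qquad(i=1,2,3),$$
which is $Q_i=1$. The common value is then $e_i=(y_i-\dot A)/3$. Equations \eqref{bps3} become $\dot\eta_1/\eta_1=-\frac32e_3$ and $\dot\eta_2/\eta_2=-\frac32(e_2-e_1)$, that is, $\dot c_i/c_i=-6e_i$. This is \eqref{s3}.

It remains to derive \eqref{s2} for a regular solution. Since $\alpha\tilde\alpha D=e^{2A}$, these two equations hold after adding $\chi$ and $-\chi$ to their right-hand sides, for some function $\chi$. The computation of \eqref{prop} then gives $0=\dot Q_i=-\chi y_i$. Summing over $i$ gives $\chi\dot A=0$, so $\chi=0$.
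\end{proof}

For real solutions we write
\begin{gather*}
t_a=e^{2\ii\theta_a},\qquad\tilde t_a=e^{2\ii\tilde\theta_a},\qquad
\alpha=\tfrac12be^{-\ii\sum\theta_a},\qquad\tilde\alpha=\tfrac12\tilde be^{-\ii\sum\tilde\theta_a},\\
d_a=\theta_a-\tilde\theta_a\in(-\tfrac\pi2,\tfrac\pi2),\qquad T_a=\tan d_a,\\
\phi_i=\sum_a\epsilon_{ia}\theta_a,\qquad\tilde\phi_i=\sum_a\epsilon_{ia}\tilde\theta_a,\qquad
\zeta_i=c_ibe^{\ii\phi_i},\qquad\tilde\zeta_i=c_i\tilde be^{\ii\tilde\phi_i}.
\end{gather*}
Then $z_a=\ii\tan\theta_a$, $y_i=\re(\tilde\zeta_i+\zeta_i)$, $Q_i=\re(\tilde\zeta_i-\zeta_i)$ and $\alpha\tilde\alpha D=4b\tilde b\prod_a\cos d_a$. Equations \eqref{s1} and \eqref{s2} turn into the real system
\begin{gather}
\begin{aligned}
\dot\theta_a&=-\cos^2d_a\sum_i(T_a\re\tilde\zeta_i+\epsilon_{ia}\im\tilde\zeta_i),&\quad
\dot b/b&=\dot A+1+\sum_aT_a\dot\theta_a,\\
\dot{\tilde\theta}_a&=\cos^2d_a\sum_i(T_a\re\zeta_i-\epsilon_{ia}\im\zeta_i),&
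\dot{\tilde b}/\tilde b&=\dot A-1-\sum_aT_a\dot{\tilde\theta}_a.
\end{aligned}
\label{realsys}
\end{gather}

\begin{lemma}
For each $\tau\in\mathbb R^3$ there is a unique solution $\cS(\tau)$ of \eqref{s3}, \eqref{s4} and \eqref{realsys} that is analytic in $\varrho=e^{2x}$ near the centre and has there
\begin{gather*}
\tilde\phi_i=-\arctan\tau_i,\qquad\sum_a\tilde\theta_a=0,\qquad T_a=\frac13\sum_i\epsilon_{ia}\tau_i,\\
c_i\tilde b=\sqrt{1+\tau_i^2},\qquad b/\varrho=1.
\end{gather*}
It depends analytically on $\tau$. Every real regular solution is some $\cS(\tau)$, up to a translation of $x$ and the dilaton symmetry.
\label{centre}
\end{lemma}
\begin{proof}
For $V=(\theta,\tilde\theta,b/\varrho,\tilde b,c)$ the system has the form $2\varrho\,dV/d\varrho=G(\varrho,V)$ with $G$ analytic. The given data $V_0$ have $y_i=1$ and $G(0,V_0)=0$. We use the classical Briot-Bouquet theorem: if no positive even integer is an eigenvalue of $\partial_VG(0,V_0)$, then there is a unique analytic solution with $V(0)=V_0$, and it depends analytically on parameters.

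The vector field $G(0,\cdot)$ is triangular. It fixes $\tilde\theta$. It gives $\dot y_i/y_i=\sum_jy_j-1-2y_i$, with eigenvalues $1,-2,-2$. Each $\theta_a$ contributes the eigenvalue $-3$, while $\tilde b$ and $b/\varrho$ contribute $0$. So the theorem applies.

Define $A$ by $e^{2A}=\alpha\tilde\alpha D$. This is consistent with \eqref{s3} because of \eqref{s2}. The product $c_1c_2c_3$ is constant. By \eqref{prop}, the functions $Q_i-1$ solve a linear homogeneous system with exponents $1,-2,-2$ at the centre. They are power series in $e^{2x}$, so they vanish.

Conversely, take a real regular solution, with angles tending to $0$ at the boundary. By \eqref{s2}, the functions $b/\varrho$ and $\tilde b$ are analytic and nowhere zero for $\varrho\in[0,1)$. By \eqref{alpha} they are real, and they are positive near the boundary, where $\dot A\to\infty$. At the centre, $Q_i=1$ reads $c_i\tilde b\cos\tilde\phi_i=1$. Put $\tau_i=-\tan\tilde\phi_i$. Then $\dot\theta_a=0$ gives the stated value of $T_a$. Finally, the $\tilde\phi_i$ modulo $2\pi$ determine the $\tilde t_a$ up to a common factor.
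\end{proof}

From now on $\cS(\tau)$ is extended to its maximal interval of existence, on which $b,\tilde b,c_i>0$. Define real functions $f_i$ (the running masses), $l_i$ and $X_i$ by
$$\tilde\zeta_i-\zeta_i=1-\ii f_i,\qquad\tilde\zeta_i+\zeta_i=y_i-\ii l_i,\qquad X_i=\frac14\sum_a\epsilon_{ia}T_a.$$
At the centre $f_i=l_i=\tau_i$ and $X_i=\tau_i/3$. If the solution is regular, then \eqref{masses} gives $m_i=\lim2e^AX_i$. We also put
\begin{gather*}
\omega_i=c_i^2e^{2A},\qquad u_i=2X_i^2-|X|^2,\qquad E=1+2|X|^2+T_1T_2T_3T_4,\\
\Lambda=\frac{\tilde b^2+b^2}{4e^{2A}}-\frac E8,\qquad\Gamma=\frac{\tilde b^2-b^2}{2e^{2A}},\qquad\nu_i=X_i^2+\Lambda.
\end{gather*}

\begin{lemma}
Along $\cS(\tau)$ we have $T_a=\sum_i\epsilon_{ia}X_i$ and
\begin{gather}
\dot X_i=f_i-3\dot AX_i,\qquad\dot f_i=4\omega_iX_iu_i,\qquad\dot\Lambda=2\Gamma-6\dot A\Lambda.
\label{run}
\end{gather}
Moreover,
\begin{gather}
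1+f_i^2=4\omega_i\nu_i,\qquad\Gamma^2=4\Lambda^2+E\Lambda-4X_1^2X_2^2X_3^2,\label{alg1}\\
2\nu_iy_i=\Gamma+f_iX_i(1-u_i),\qquad2\nu_il_i=f_i\Gamma-X_i(1-u_i),\label{alg2}\\
y_if_i-l_i=2\omega_iX_i(1-u_i),\qquad y_i^2+l_i^2-f_i^2-1=\omega_i(E-8X_i^2).\label{alg3}
\end{gather}
\label{reduced}
\end{lemma}
\begin{proof}
By \eqref{realsys}, $\dot T_a=-3\dot AT_a+\sum_i\epsilon_{ia}f_i$. Thus $e^{3A}\sum_aT_a$ is constant, hence zero. This gives the formulas for $T_a$ and $\dot X_i$. The four numbers $\epsilon_{1a}T_a$ are $X_1\pm X_2\pm X_3$, and likewise for $i=2,3$. Expanding the products, we find
\begin{gather*}
\prod_a(1+\ii\epsilon_{ia}T_a)=E-8X_i^2+4\ii X_i(1-u_i),\\
\prod_a(1+\ii T_a)=E-8\ii X_1X_2X_3.
\end{gather*}
Since $e^{2A}=4b\tilde b\prod_a\cos d_a$, we have $4\zeta_i\overline{\tilde\zeta_i}=\omega_i\prod_a(1+\ii\epsilon_{ia}T_a)$. The imaginary and real parts of this identity are \eqref{alg3}. It also gives
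$$1+f_i^2=|\tilde\zeta_i-\zeta_i|^2=c_i^2(\tilde b^2+b^2)-\tfrac12\omega_i(E-8X_i^2)=4\omega_i\nu_i.$$
The other half of \eqref{alg1} follows from
$$(8\Lambda+E)^2-16\Gamma^2=\prod_a\cos^{-2}d_a=E^2+64X_1^2X_2^2X_3^2.$$
Next,
\begin{gather}
y_i+l_if_i=|\tilde\zeta_i|^2-|\zeta_i|^2=2\omega_i\Gamma.
\label{det}
\end{gather}
Solving this and the first equation of \eqref{alg3} for $y_i,l_i$ gives \eqref{alg2}.

Twice \eqref{key}, with the upper sign, reads
$$-\ii\dot f_i=-2y_i(1-\ii f_i)+2(y_i-\ii l_i)-4\ii\omega_iX_i.$$
So $\dot f_i=4\omega_iX_i-2(y_if_i-l_i)=4\omega_iX_iu_i$. Finally, differentiate $\nu_i=(1+f_i^2)/(4\omega_i)$, using $\dot\omega_i/\omega_i=6\dot A-4y_i$ and \eqref{alg2}. The result is $\dot\nu_i=2f_iX_i+2\Gamma-6\dot A\nu_i$, which is the equation for $\Lambda$.
\end{proof}

Near the centre $\Lambda$ and $\Gamma$ are positive. As long as $\Gamma>0$, equation \eqref{run} shows that
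$$\lambda=e^{3A}\sqrt\Lambda$$
increases from $0$, so we may use it as the independent variable. Near the centre it is an analytic function of $\varrho$ with positive derivative. With $Y_i=e^{3A}X_i$ we have
\begin{gather}
\dot\lambda=\frac{e^{3A}\Gamma}{\sqrt\Lambda},\qquad\frac{dY_i}{d\lambda}=\frac{f_i\sqrt\Lambda}\Gamma,\qquad
\frac{e^{2A}}{c_i}=2\sqrt{\frac{Y_i^2+\lambda^2}{1+f_i^2}}.
\label{lam}
\end{gather}

\begin{lemma}
Let $B,\kappa>0$. Suppose that, on an interval $0<\lambda<\lambda_1$,
\begin{gather}
|f_i|\le B\quad(i=1,2,3),\qquad\Gamma\ge\sqrt{\kappa\Lambda}>0.
\label{H}
\end{gather}
Then on this interval
\begin{gather}
X_i^2\le\frac{B^2\Lambda}\kappa,\qquad\Lambda\le\frac C\lambda,\qquad\Big|\frac{df_i}{d\lambda}\Big|\le\frac{CB^3}{\lambda^2}.
\label{tail}
\end{gather}
If $\lambda_1<\infty$, the solution continues past $\lambda_1$. If $\lambda_1=\infty$, then after a translation and a dilaton symmetry it is a real regular solution with masses $m_i=\lim f_i$, and $Y_i=m_i\lambda+O(\log\lambda)$. The constants depend only on $\kappa$ and an upper bound for $B$.
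\label{boundary}
\end{lemma}
\begin{proof}
By \eqref{lam}, $|Y_i|\le B\lambda/\sqrt\kappa$. This is the first estimate. It follows that $e^{2A}/c_i\asymp\lambda$. Since $c_1c_2c_3=1$, we get $e^{2A}\asymp\lambda$, $c_i\asymp1$, $\Lambda\asymp\lambda^{-1}$ and $\dot\lambda\ge\lambda^{3/2}/C$. The last estimate now follows from \eqref{run}.

While $\lambda$ stays in a compact subset of $(0,\infty)$, the quantities $T_a$, $c_i^{\pm1}$, $b^2+\tilde b^2$ and $(b\tilde b)^{-1}$ are bounded, and so is the range of $x$. Hence the solution continues past any finite $\lambda_1$.

Let $\lambda_1=\infty$. Then $x$ has a finite limit, which we translate to $0$, and $f_i=m_i+O(\lambda^{-1})$. By \eqref{alg1}, $\Gamma^2/\Lambda=1+O(\lambda^{-1})$. So \eqref{lam} gives $Y_i=m_i\lambda+O(\log\lambda)$, and then
$$c_i\to1,\qquad e^{2A}\sim2\lambda,\qquad2e^A\sqrt\Lambda\to1,\qquad2e^AX_i\to m_i.$$
By \eqref{alg2}, $y_i\sim e^A$ and $l_i=O(\lambda^{-1/2}\log\lambda)$. Since $2\zeta_i=y_i-1+\ii(f_i-l_i)$, we obtain $\phi_i=m_ie^{-A}+o(e^{-A})$ modulo $2\pi$.

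The sums over $i$ in the equations for $\dot\theta_a$ are bounded, and their total over $a$ is zero. Also $\cos^2d_a=1+O(e^{-2A})$. Therefore $\sum_a\dot\theta_a=O(e^{-2A})$. As $\dot A\sim e^A$, the sum $\sum_a\theta_a$ converges with error $O(e^{-3A})$. Now $4\theta_a=\sum_{a'}\theta_{a'}+\sum_i\epsilon_{ia}\phi_i$, and adding $2\pi$ to one $\phi_i$ changes the sign of every $t_a$. So the $t_a$ have a common limit, which the dilaton symmetry makes equal to $1$. Then
$$e^Az_a\to\frac\ii4\sum_i\epsilon_{ia}m_i.$$
Since $e^Ad_a\to\frac12\sum_i\epsilon_{ia}m_i$, the limit of $e^A\tilde z_a$ is the opposite. This is \eqref{masses} with $\mu_i=-\ii m_i$, and lemma \ref{equiv} finishes the proof.
\end{proof}

\section{Solutions with a vanishing mass or with small masses}
We now prove theorem \ref{mainexist}. When $\tau_3=0$, the larger running mass increases and the smaller one decreases. We stop them when they leave a triangle. This gives a self-map of the triangle that fixes its boundary, and such a map is onto.

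\begin{proof}[Proof of theorem \ref{mainexist}]
Suppose first that $m_1m_2m_3=0$. By the discrete symmetries we may assume $m_1\ge m_2\ge m_3=0$. If $\tau_i=0$, then $X_i=f_i=0$. Indeed, \eqref{run} is a linear homogeneous system for this pair, with exponents $0$ and $-3$ at the centre. Take $\tau_3=0$. Then
$$E=1+2(X_1^2+X_2^2)+(X_1^2-X_2^2)^2\ge1,\qquad\Gamma^2=\Lambda(4\Lambda+E).$$
While $\Gamma>0$ the function $e^{6A}\Lambda$ increases, so neither $\Lambda$ nor $\Gamma$ can reach zero. Thus $\Gamma\ge\sqrt\Lambda>0$ always, and \eqref{H} only asks for a bound on $f$. We have
\begin{gather*}
\dot Y_i=e^{3A}f_i,\qquad\dot f_1=4\omega_1X_1(X_1^2-X_2^2),\qquad\dot f_2=-4\omega_2X_2(X_1^2-X_2^2).
\end{gather*}
If $\tau_1=\tau_2$, then $X_1=X_2$ by symmetry and $f$ is constant. Lemma \ref{boundary} then settles the case $m_1=m_2$. If $\tau_1>\tau_2>0$, these equations show that $X_1>X_2>0$ for as long as $f_2>0$. During that time $f_1$ strictly increases and $f_2$ strictly decreases.

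Let $m_1>m_2>0$. Choose $0<\beta<m_2$ and $B>m_1$, and let
$$\cT=\{(\tau_1,\tau_2):\beta\le\tau_2\le\tau_1\le B\}.$$
For $\tau\in\cT$, let $\lambda_*(\tau)\in[0,\infty]$ be the supremum of the $\lambda$ such that $(f_1,f_2)$ stays in $\cT$ on $[0,\lambda]$. Let $F(\tau)\in\cT$ be the value, or the limit, of $(f_1,f_2)$ at $\lambda_*$. It exists by lemma \ref{boundary}. On the diagonal $f$ is constant, and from the rest of $\partial\cT$ it leaves $\cT$ at once. So $F$ is the identity on $\partial\cT$.

We claim that $F$ is continuous. Suppose that $\tau$ is off the diagonal. By strict monotonicity, $f_1<B$ and $f_2>\beta$ for $\lambda<\lambda_*$. If $\lambda_*$ is finite, one of these inequalities is strictly reversed just after it. Continuous dependence on $\tau$ shows that $\lambda_*$ is continuous at $\tau$ as a map to $[0,\infty]$. This proves the claim when $\lambda_*(\tau)<\infty$. In the remaining cases, either $\lambda_*$ tends to infinity at $\tau$, or $\tau$ is on the diagonal and $f$ is constant. Fix a large $R$. On $[0,R]$ the solution depends continuously on $\tau$. Between $R$ and $\lambda_*$ the variation of $f$ is at most $CB^3/R$ by \eqref{tail}, uniformly on $\cT$. The claim follows.

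Since there is no retraction of $\cT$ onto its boundary, $F$ is onto. Choose $\tau$ with $F(\tau)=(m_1,m_2)$. This is an interior point, so $\lambda_*(\tau)=\infty$. Lemma \ref{boundary} gives the required solution.

If $m_1>m_2=0$, take $\tau_2=0$. For $\tau_1>0$ the function $f_1$ strictly increases, and we stop it at $B>m_1$. The same argument gives a continuous map $F:[0,B]\to[0,B]$ fixing both endpoints. It takes the value $m_1$, necessarily with $\lambda_*=\infty$.

It remains to treat small masses. For $\tau=0$ we have $X=f=0$ and $\Lambda=1/(8\lambda)$. Let $\tau\ne0$ be small. By analytic dependence, on $0<\lambda\le1$ we have $X=O(|\tau|)$ and $\Lambda\ge1/16$. By \eqref{run}, $f=\tau+O(|\tau|^3)$ there. So \eqref{H} holds on this interval with $B=2|\tau|$ and $\kappa=1/2$. For $\lambda\ge1$, and as long as \eqref{H} holds, \eqref{tail} and \eqref{alg1} give
$$|f-\tau|\le C|\tau|^3,\qquad\Gamma^2/\Lambda\ge1-C|\tau|^4.$$
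These improve \eqref{H}, which therefore never fails. Hence $\cS(\tau)$ is regular. Its masses $m(\tau)$ depend continuously on $\tau$ by \eqref{tail}, and $m(\tau)=\tau+O(|\tau|^3)$. For any small $m^0$, the map $\tau\mapsto m^0+\tau-m(\tau)$ preserves the ball of radius $2|m^0|$ about the origin. Brouwer's theorem gives $\tau$ with $m(\tau)=m^0$.
\end{proof}

\section{The critical mass of the equal-mass model}
By lemma \ref{centre} and permutation symmetry, the candidates for real regular solutions of this model are exactly the $\cS(\tau,\tau,\tau)$. We may take $\tau>0$. We will see that every one of them is regular, but that their masses stay bounded as $\tau\to\infty$. A barrier gives the upper bound for $m_*$, and a monotone quantity gives the lower bound.

We drop the index $i$ and put
$$s=X^2,\qquad h=\frac s{1+s},\qquad\Omega=e^{2A}(1+s).$$
Here $u=-s$, $E=1+6s-3s^2$ and $\dot A=y$. Lemma \ref{reduced} gives
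\begin{gather}
\dot X=f-3yX,\qquad\dot f=-4h\Omega X,\qquad\dot\Omega=2\Omega\Big(y+\frac{fX-3sy}{1+s}\Big),\label{e1}\\
yf-l=2X\Omega,\qquad y^2+l^2-f^2-1=(1-3s)\Omega.\label{e2}
\end{gather}
We also have
\begin{gather}
\dot y=\Omega-(1+4h)(y^2-1-\Omega),\qquad\dot l=(1+4h)(f-yl).
\label{e3}
\end{gather}
To see this, differentiate \eqref{e2}. The result is a linear system for $\dot y,\dot l$ with determinant $2(y+lf)$, which is not identically zero by \eqref{det}. The values \eqref{e3} solve it. Indeed, by \eqref{e1} and \eqref{e2}, both sides of the first differentiated equation become $\Omega[(2+4h)f-(2+12h)Xy]$. Both sides of the second become $2\Omega[y-2(1+2h)fX+3(1+4h)sy]$.

With $n=\nu/(1+s)>0$ and $\gamma=\Gamma/(1+s)$, equations \eqref{alg1} and \eqref{alg2} read
\begin{gather}
\begin{gathered}
\gamma^2=n(4n+1)-s(3n+1),\qquad4n\Omega=1+f^2,\\
2ny=\gamma+fX,\qquad2nl=f\gamma-X.
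\end{gathered}
\label{e4}
\end{gather}
Since $\gamma^2\ge0$, we always have $4n\ge3s$.

\begin{lemma}
For every $\tau>0$ we have $X,f,l>0$ and $y>1$. The solution is regular, and its mass $m(\tau)$ is continuous on $[0,\infty)$.
\label{global}
\end{lemma}
\begin{proof}
The functions $X,f,l$ are positive near the centre. As long as they are positive, $e^{3A}X$ increases and $\dot l>-(1+4h)yl$. So neither $X$ nor $l$ vanishes at a first zero of $Xfl$. Nor does $f$, because $yf=l+2X\Omega$. Hence $X,f,l,y>0$ throughout. By \eqref{e3},
$$\frac d{dx}(y-1)+(1+4h)(y+1)(y-1)>0.$$
Since $y\to1$ at the centre, an integrating factor gives $y>1$.

Now $f$ decreases, so $0<f\le\tau$. From $l>0$ and \eqref{e4} we get $\gamma>X/\tau$. In particular $\Gamma>0$, and so $\Lambda>0$. Moreover,
$$(1+\tau^2)\gamma^2\ge\gamma^2+s=n(4n+1-3s)\ge n.$$
Thus $(1+\tau^2)\Gamma^2\ge\nu\ge\Lambda$, and \eqref{H} holds with constants that are locally uniform in $\tau$. Lemma \ref{boundary} gives regularity, and \eqref{tail} gives continuity.
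\end{proof}

\begin{lemma}
We have $f^2<7+\frac{21}2s$ everywhere. In particular $m(\tau)\le\sqrt7$.
\label{upper}
\end{lemma}
\begin{proof}
At the centre $f^2=9s$. So it suffices to show that $f^2-\frac{21}2s$ has negative derivative wherever it equals $7$. By \eqref{e1} and \eqref{e4}, that derivative is
\begin{gather}
\frac X{2n}\Big[21\,(3X\gamma-2nf+3sf)-4hf(1+f^2)\Big].
\label{der}
\end{gather}
Put $g=2n+(1-3s)/4$. Then $g>0$ and $g^2-\gamma^2=(1+s)(1+9s)/16$. Since $f^2>9s$ at the point in question,
$$fg-3X\gamma\ge\sqrt{(f^2-9s)(g^2-\gamma^2)}.$$
There we also have $1-9s/f^2=(14+3s)/(14+21s)$. Hence
$$3X\gamma-2nf+3sf\le\frac f4\,(1+9s-\sqrt q),\qquad q=\frac{(1+s)(1+9s)(14+3s)}{14+21s}.$$
It follows that \eqref{der} is negative if $21+82s+21s^2<21(1+s)\sqrt q$. For this it is enough that $(1+4s+s^2)^2<(1+s)^2q$. That holds because
\begin{multline*}
(1+s)^3(1+9s)(14+3s)-(1+4s+s^2)^2(14+21s)\\
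=38s+s^2(36-8s+28s^2)+6s^5>0.
\end{multline*}
The bound on the mass follows since $s\to0$ at the boundary.
\end{proof}

For the lower bound put
$$k=f/X,\qquad j=l/X,\qquad\xi=4e^{2A}s=4h\Omega,\qquad\Delta=k-2y.$$
At the centre $\xi=0$ and $\Delta=1$. At the boundary $\xi\to m(\tau)^2$. Equations \eqref{e1}--\eqref{e3} give
\begin{gather}
j=yk-2\Omega,\qquad(1-h)(y^2-1-\Omega)=h(k^2-j^2-3\Omega),\label{e5}\\
\dot\xi=2\Delta\xi,\qquad\dot k=k(3y-k)-\xi,\nonumber\\
\dot\Delta=k(3y-k)-\xi-2\Omega+2(1+4h)(y^2-1-\Omega).\label{e6}
\end{gather}

\begin{lemma}
Suppose that real numbers with $0<h\le1$, $y\ge1$ and $j\ge0$ satisfy \eqref{e5}, and that $\Delta=0$ and $0\le\xi<5$. Then the right-hand side of \eqref{e6} is positive.
\label{five}
\end{lemma}
\begin{proof}
With $k=2y$, equations \eqref{e5} give $\Omega=y^2-j/2$ and
$$hy^2=(1-h)\Big(\frac j2-1\Big)+h\Big(j^2-\frac32j\Big).$$
Substituting, we find
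$$\xi=2(j-2)(1-h+2hj),\qquad\dot\Delta=2-2h(j-2)(2j-3).$$
The factor $1-h+2hj$ is positive, since $h=1$ and $j=0$ would force $y=0$. So $j\ge2$. If $\dot\Delta\le0$, then $h(j-2)\ge1/(2j-3)$, and
$$\xi=2(j-2)+2h(j-2)(2j-1)\ge1+(2j-3)+\frac4{2j-3}\ge5.$$
This contradicts $\xi<5$.
\end{proof}

\begin{proof}[Proof of theorem \ref{maincrit}]
Let $m_*=\sup_{\tau\ge0}m(\tau)$. By lemma \ref{global}, the intermediate value theorem and the sign symmetry, every mass with $|m|<m_*$ occurs, and none with $|m|>m_*$ does. Lemma \ref{upper} gives $m_*\le\sqrt7$. Suppose that $m_*^2<5$.

Let $S(\tau)$ be the supremum of $\xi$ along the solution. By \eqref{lam},
$$\xi=\frac{(1+f^2)Y^2}{Y^2+\lambda^2}.$$
So lemma \ref{boundary} shows that $\xi\to m(\tau)^2$ locally uniformly in $\tau$. Hence $S$ is continuous, and $S(0)=0$. If $\tau>0$ and $S(\tau)<5$, then $\Delta>0$ everywhere by lemma \ref{five}. In that case $\xi$ increases and $S(\tau)=m(\tau)^2\le m_*^2$. So $S$ omits the interval $(m_*^2,5)$. It follows that $\xi\le m_*^2$ and $\Delta>0$ for every $\tau>0$.

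Take $\tau>3$, and consider the initial interval on which $s\ge1$. There $k\le5$ by lemma \ref{upper}. Thus $(h,k,y,\Omega)$ lies in the compact set defined by \eqref{e5} and
$$\tfrac12\le h\le1,\qquad2\le2y\le k\le5,\qquad j\ge0,\qquad0\le4h\Omega\le m_*^2.$$
This set does not depend on $\tau$. By lemma \ref{five} there is a $\delta\in(0,1)$ such that $\dot\Delta>0$ at all of its points with $\Delta\le\delta$. Since $\Delta$ starts at $1$, we have $\Delta>\delta$ on the whole interval. Integrating over the interval,
$$\int\Omega\,dx\le\frac12\int\xi\,dx\le\frac1{4\delta}\int\dot\xi\,dx\le\frac5{4\delta}.$$
The function $v=3y-k$ vanishes at the centre. Because $y>1$, it satisfies
$$\dot v=(3+4h)\Omega-3(1+4h)(y^2-1-\Omega)-kv\le22\,\Omega-kv.$$
As $k>2$, its positive part satisfies $\int v_+\,dx\le11\int\Omega\,dx$. But $\dot s/s=-2v$. So $\log s$ drops by less than $28/\delta$ on the interval, starting from $\log(\tau^2/9)$. For large $\tau$ this means that $s$ never falls to $1$, although $s\to0$ at the boundary. This contradiction proves $m_*\ge\sqrt5$.
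\end{proof}

\end{document}
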